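# Lempel–Ziv decompression in small space: a short proof from scratch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille, Ettienne, Gagie, Gørtz and Prezza proved two time–space trade-offs for extracting substrings from an LZ77 parse. Their proof relies on a mergeable dictionary built from biased search trees, and on the conversion of LZ77 into a balanced grammar. We prove both trade-offs at full strength without using any outside result. The dictionary is replaced by unordered trees of degree at most four, analysed by counting nodes. The grammar is replaced by applying one reduction twice. The same proof also gives better space bounds.

## 1. The problem and the result

Write lg x = max(1, log₂ x). Let S = S[0,n) be a string over {1,…,σ}, where σ ≤ n^{O(1)}. We use a word RAM with Θ(lg n)-bit words and measure space in words.

As in [1, 5], the alphabet is placed at negative positions: S[−c] = c for 1 ≤ c ≤ σ. These letters need not be stored. An *LZ77 parse* partitions [0,n) into z *phrases*. Each phrase [u,v) comes with a distance d ≥ v−u such that

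S[u,v) = S[u−d, v−d).

The interval [u−d, v−d) is the *source* of the phrase. The parse need not be greedy. This is the model of [1], reindexed to omit its dummy separator.

A *fragment* is a substring specified by its endpoints, and it may include negative positions. In the *extraction problem* we receive the parse and a stream of s fragments of total length l. We must output their letters in order. The input and output streams do not count as working space.

### Previous results

Converting the parse into a balanced grammar [4, 9] allows decompression in linear time and O(z lg(n/z)) space. To my knowledge, the best bounds in less space are the two main theorems of Bille, Ettienne, Gagie, Gørtz and Prezza [1].

**Theorem A** ([1, Theorem 1]). *For 0 ≤ δ ≤ 1, extraction takes O(l lg^δ σ + (s+z) lg(n/z)) time and O(z lg^{1−δ} σ) space.*

**Theorem B** ([1, Theorem 2]). *For 1 ≤ τ ≤ lg(n/z), extraction takes O(l lg(n/z)/τ + (s+z) lg(n/z)) time and O(z lg τ) space.*

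Their proof has two substantial outside ingredients.

1. Both theorems use the mergeable dictionary with shifts of Bille, Ettienne and Gørtz [2], which follows Iacono and Özkan [7]. It rests on the join, split and reweighting bounds for biased search trees [3], and on a potential function over the gaps between keys. Karczmarz [8] gave a much simpler dictionary based on tries, but it does not support shifts.
2. Theorem B also uses the balanced grammar construction [4, 9], followed by a height reduction and a predecessor structure.

### What is new

We remove both ingredients and prove one statement that contains both theorems. Put L₁ = ⌈lg(n/z)⌉ and L_{j+1} = ⌈lg L_j⌉, so that L₁ ≥ L₂ ≥ ⋯ ≥ 1.

**Theorem 1.** *Fix a constant r ≥ 1. For every integer t with 1 ≤ t ≤ L_r, extraction can be done deterministically in*

*O(l·L_r/t + (s+z)L₁) time and O(z + zt·lg σ/lg n) space.*

**Theorem A follows** with r = 1 and t = ⌈L₁/lg^δ σ⌉. Indeed L₁/t ≤ lg^δ σ, and

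t·lg σ/lg n ≤ (L₁/lg n) lg^{1−δ} σ + lg σ/lg n = O(lg^{1−δ} σ).

**Theorem B follows** with r = 2 and t = ⌈lg τ⌉. The space is O(z lg τ). For the time, put x = L₁/τ ≥ 1. Then L₂ ≤ lg τ + log₂ x + 1 ≤ t + 2x, so L₂/t ≤ 3x.

Theorem 1 is also stronger. With t = L_r it decompresses all of S in O(n) time, since zL₁ = O(n). The space is O(zL_r) for every fixed r, whereas [1] obtains O(zL₂). The space is O(z) whenever lg σ = O(lg n/L_r), for example when σ ≤ n^{1/lg lg n}. In [1], linear time with O(z) space is stated for constant alphabets. We do not obtain it for all alphabets.

**Borrowed ideas.** The right-to-left sweep and the division of the text into blocks are due to Farach and Thorup [5]. Keeping only the text near phrase boundaries, and translating short fragments into it in batches, is the central idea of [1]. Charging time to destroyed nodes is as in [8], and our nested clusters resemble net-trees [6]. The new steps are the procedures Pack and Cut in Section 2 and the iteration in Section 4. Everything we use is proved below.

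## 2. Moving tokens

A *token* is a labelled object at an integer position. Several tokens may share a position. For an interval I and an integer d ≥ 0, the *move* (I,d) subtracts d from the position of every token currently in I.

**Lemma 2.** *Suppose we are given O(m) tokens at positions less than N, and a sequence of O(m) moves whose intervals lie in [0,N) and have total length O(N). Then the final positions of all tokens can be computed in O(m lg(N/m)) time and O(m) space.*

### Bundles

The *span* of a set of tokens is its largest position minus its smallest.

- A *0-bundle* is a leaf holding a nonempty linked list of tokens, all at one position.
- For k ≥ 1, a *k-bundle* is a root with one to four (k−1)-bundles as children, whose tokens together have span less than 2^k.

The children are unordered, and their tokens may interleave. No alignment is required, so a shifted bundle is still a bundle. We also allow an empty bundle ∅, which has no nodes and is omitted from all lists.

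Each node stores its span and its leftmost position. That position is absolute at a root, and otherwise relative to the parent's leftmost position. In O(1) time we can therefore shift a bundle, put a new root over at most four bundles, or *open* a bundle, which destroys its root and returns its children.

### Packing

Let k ≥ 1, and let X be any list of (k−1)-bundles with joint span less than 2^k. The following procedure turns X into one k-bundle. For an empty list it returns ∅.

```
Pack_k(X):
  if |X| ≥ 5:
    if k = 1:
      concatenate the leaves of X that have equal positions
    else:
      let a be the leftmost position in X
      open every member of X
      divide the resulting (k−2)-bundles into four groups, according
        to the quarter of [a, a+2^k) containing their leftmost token
      X ← the list of Pack_{k−1}(G) over the nonempty groups G
  return a new root with children X
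```

For k = 1 there are at most two positions, so concatenation leaves at most two leaves. For k ≥ 2, the bundles in a group start less than 2^{k−2} apart, and each has span less than 2^{k−2}. The group therefore has span less than 2^{k−1}, as the recursive call requires.

To *merge* two k-bundles with joint span less than 2^k, open both and apply Pack_k to their children.

### Cutting

A bundle *straddles* x if it has a token at a position < x and a token at a position ≥ x. For k ≥ 1, the following procedure divides a k-bundle B into two k-bundles, holding the tokens < x and the tokens ≥ x respectively.

```
Cut_k(B, x):
  if B does not straddle x: return (B, ∅) or (∅, B), as appropriate
  if k = 1:
    open B and let X be its children
  else:
    open B and its children, obtaining at most 16 (k−2)-bundles
    let M be the list of those that straddle x
    X ← the two results of Cut_{k−1}(Pack_{k−1}(M), x), together with
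        Pack_{k−1}([C]) for each of the other (k−2)-bundles C
  return (Pack_k(members of X left of x), Pack_k(other members of X))
```

Every token of M is at distance less than 2^{k−2} from x. So M has span less than 2^{k−1} and may be packed. By induction, X consists of (k−1)-bundles that do not straddle x. Their tokens are those of B, so the last two calls are also valid.

Cut recurses only once per level. It thus makes O(k) calls to Pack and does O(k) other work.

### The cost of packing

**Claim.** *Suppose we start with q leaves, create all other nodes by Pack, and make P nonrecursive calls to Pack. Then O(q+P) nodes are ever created, and the total time spent in Pack is O(q+P).*

*Proof.* Let D be the sum of |X| over all calls that receive a list with |X| ≥ 5, including recursive calls. Such a call destroys the |X| roots in its list. It replaces them by at most 4 ≤ (4/5)|X| nodes, namely the concatenated leaves or the roots returned by its recursive calls.

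Every node is an initial leaf, the root returned by a nonrecursive call, or such a replacement. Hence at most q + P + 4D/5 nodes are created. Each node is destroyed at most once, so

D ≤ q + P + 4D/5, that is, D ≤ 5(q+P).

There are at most P + D calls. Each takes O(1+|X|) time apart from its recursive calls, so the total time is O(P+D). ∎

### Proof of Lemma 2

Let K = ⌈lg(N/m)⌉. If m ≤ K, apply every move to every token directly, in O(m²) = O(mK) time. So assume K < m.

Divide the integers into blocks [i·2^K, (i+1)·2^K). At most m blocks meet [0,N). For each of these, keep its tokens in one K-bundle, in an array indexed by i. Tokens in negative blocks never move again, so bundles that arrive there are simply put on a list.

To initialize, make each token a leaf, apply Pack₁,…,Pack_K to it in turn, and merge the result into its block. Perform a move (I,d) in two steps.

1. For each block meeting I, cut its bundle at both ends of I. Take out the part inside I and merge the other two parts.
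2. Shift each part taken out by −d. Its span is less than 2^K, so it now meets at most two blocks. Cut it at their boundary and merge the pieces into those blocks.

At the end, traverse the trees and add up the offsets to find the position of each token.

*Time.* An interval I meets at most |I|/2^K + 2 blocks. This sums to O(m) over all moves. So there are O(mK) nonrecursive calls to Pack and O(mK) other work. By the Claim, the total time is O(mK).

*Space.* As in a compact trie, we do not store nodes with one child. Such a node has the same span and leftmost position as its child. Each stored node records its level. If the stored root of a k-bundle has level less than k, opening the bundle returns the same record, now regarded as a (k−1)-bundle. This changes only the representation, and every step keeps its cost.

All stored internal nodes branch, so the stored forest has size O(m). The lists in pending calls hold disjoint bundles and also have total size O(m). The recursion depth is O(K) = O(m). ∎

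## 3. Trimming the phrases

**Lemma 3.** *Let S be a string of length N, given by a parse with y ≤ m phrases, and let t ≥ 1 be an integer. There is a string T for which each of the following tasks takes O(m lg(N/m)) time and O(m) space.*

*(a) Given at most m fragments of S, each of length at most t, find for each an equal fragment of T.*

*(b) Compute a parse of T with at most 2y phrases, each of length at most t.*

*Proof.* The *interior* of a phrase [u,v) is the possibly empty interval [u+t, v−t). Let T be S with all interiors deleted. Write π(p) for the position in T of a surviving position p. Negative positions are unchanged.

(a) Put a token at the start of each given fragment. We make two sweeps.

**First sweep.** For each phrase [u,v), from right to left, perform the move ([u, v−t), d), where d is the distance of the phrase.

A fragment starting in [u, v−t) lies inside the phrase, so the move carries it to an equal fragment. Its token lands left of u, because d ≥ v−u. Later moves of this sweep affect only tokens left of u, and they move them further left. So after the sweep no token is in any of the intervals [u, v−t).

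Each token is therefore at a position p that is negative or among the last t positions of a phrase [u,v). Its fragment lies in [−σ, t) or in [v−t, v+t), respectively. Neither range meets an interior. Thus the fragment survives intact and occurs in T at π(p).

**Second sweep.** For each phrase [u,v), from left to right, perform the move ([u,v), g), where g is the total length of the interiors left of v.

The tokens in this phrase are to the right of its interior, so each goes from p to p−g = π(p). It remains left of v and is not moved again.

The two sweeps consist of 2y moves of total length at most 2N. Lemma 2 gives the stated bounds.

(b) Split the surviving part of each phrase into at most two fragments of length at most t: the first min(t, v−u) letters, and the remaining surviving letters, if any. These fragments, in order, are the phrases of T.

For each such fragment [a,b), apply part (a) to [a−d, b−d), which is an equal fragment lying entirely left of a. The first sweep moves it only leftwards, and π preserves order. The resulting fragment of T therefore lies entirely left of π(a), and it is a valid source. Two batches of part (a) supply all the sources. ∎

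## 4. Proof of Theorem 1

We trim r times and store the last string explicitly.

Put m = 2^r z = O(z). Let t_j = L_j for j < r, and let t_r = t. Then t₁ ≥ ⋯ ≥ t_r. Let S₀ = S, and obtain S_j from S_{j−1} by Lemma 3 with parameter t_j.

The string S_j has at most 2^j z ≤ m phrases, and so has length at most m·t_j. It follows that lg(|S_{j−1}|/m) ≤ L_j for j = 1,…,r. Hence each use of Lemma 3 on S_{j−1} takes O(zL_j) time and O(z) space.

**Preprocessing.** Compute and keep the parses of S₁,…,S_r. Decode S_r from left to right, copying each letter from its source, into a packed array with O(lg σ) bits per letter. This takes O(zL₁ + zt) = O(zL₁) time and O(z + zt·lg σ/lg n) space. Any letter of S_r can now be read in O(1) time.

**Extraction.** Pass the requests through a pipeline of r stages. Stage j receives a stream of fragments of S_{j−1} and does the following.

1. It chops each fragment into pieces of length t_j, the last of which may be shorter.
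2. Whenever it has collected z pieces, and once more when its input ends, it translates the collected pieces into fragments of S_j by Lemma 3(a).
3. It passes the translated pieces on in their original order before collecting more.

Every stage preserves the concatenation of the fragments in the stream. We print the fragments leaving stage r by reading S_r, in O(l) total time. A stage holds one batch and its place in the fragment being chopped, so the pipeline uses O(z) space.

Chopping at stage i adds at most l/t_i pieces. So stage j handles at most

s + l/t₁ + ⋯ + l/t_j = O(s + l/t_j)

pieces. It takes time

O(1 + (s + l/t_j)/z) · O(zL_j) = O((s+z)L₁ + l·L_j/t_j).

The ratio L_j/t_j equals 1 for j < r and equals L_r/t ≥ 1 for j = r. Summing over the r stages proves Theorem 1, and with it Theorems A and B. ∎

## 5. Addendum: overlapping sources

This section is not needed for the results above. In [1], phrases that overlap their sources are left as an open extension. Bundles handle them with one more step.

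**Proposition 4.** *Theorem 1 remains true if phrases may have any distance d ≥ 1.*

*Proof.* In the first sweep of Lemma 3, replace each move by a *fold*: subtract d repeatedly from each token in [u, v−t) until it lies in [u−d, u). Every subtraction carries the token's fragment to an equal fragment. In Lemma 3(b), the new source starts left of π(a), which is all that is now required. Section 4 is unchanged. It remains to allow folds in Lemma 2.

In the case m ≤ K, folding a token takes one remainder operation. Otherwise, let B be a K-bundle taken out in step 1. Choose j with d ≤ 2^j < 2d.

If j < K, open B down to j-bundles. Shift each by a multiple of d so that its leftmost token lies in [u−d, u). Their joint span is now less than d + 2^j ≤ 2^{j+1}, so we can rebuild B by applying Pack_{j+1},…,Pack_K in turn. If j ≥ K, leave B alone.

In both cases B now has span less than 4d, and no token has changed its residue modulo d. So B straddles at most four points congruent to u modulo d. Cut it at these points. Shift each part by a multiple of d into [u−d, u), and return it to the blocks as in step 2.

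Each B causes O(K) nonrecursive calls to Pack, as before. Each extra opening destroys a node, and by the Claim only O(mK) nodes are ever created. The bounds of Lemma 2 therefore still hold. ∎
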